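\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Non AF groupoids with AF $C^*$-algebras]{A direct proof that certain
non AF groupoids have AF $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mitscher and Spielberg used the classification of simple nuclear
$C^*$-algebras to identify the $C^*$-algebras of certain non principal
groupoids with the continued fraction AF algebras. We give a short elementary
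proof of their theorem. The groupoid algebra is generated by an AF subalgebra
and one partial isometry, and explicit unitaries move this partial isometry
arbitrarily close to the subalgebra. No $K$-theory, traces, amenability or
nuclear dimension are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

An AF algebra is usually presented, following Bratteli (\cite{brat}), together
with its finite dimensional subalgebras. A $C^*$-algebra presented in some
other way may be AF for no visible reason. For row finite directed graphs this
does not happen: the algebra is AF precisely when there are no cycles
(\cite{kpr}), and finite dimensional subalgebras can then be read from the
graph. Evans and Sims (\cite{evanssims}) found that higher rank graphs are much
less transparent. Their work raised the possibility that an AF algebra could
come from a groupoid with isotropy, something that the AF groupoids of
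\cite{ren} never have.

Mitscher and Spielberg (\cite{ms}) produced such groupoids. To a sequence
$(k_i)$ of nonnegative integers, infinitely many of them positive, they attach
a category of paths and a non principal ample groupoid $G$. Their main result,
\cite[Theorem 7.2]{ms}, is that $C^*(G)$ is isomorphic to the algebra
$A_\theta$ of Effros and Shen (\cite{effshen}), where
$\theta = [0,1,k_1,1,k_2,\ldots]$. To prove it they filter $G$ by subgroupoids,
compute ordered $K$-theory from exact sequences and a system of partitions,
construct an invariant measure and show it to be unique, and establish
simplicity, the UCT and finite nuclear dimension. The isomorphism then comes
from the classification theorem in \cite{tww}. We know of no other proof; the
later paper \cite{abs}, for instance, takes the isomorphism from \cite{ms}.

Here we construct the isomorphism directly, for every such sequence $(k_i)$.
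The algebra $C^*(G)$ is generated by a copy $C$ of $A_\theta$ and a single
partial isometry $w$. Off a small corner, $w$ agrees with an element of $C$.
Next to that corner, an index $N$ with $k_N > 0$ provides a truncated shift of
length about $N$, and a long truncated shift absorbs any contraction, up to
unitary equivalence and a small error. Thus $w$ can be conjugated almost into
$C$, and this can be done while fixing a given finite dimensional stage of $C$.
Composing these conjugations gives an isomorphism of $C$ onto $C^*(G)$.

Several of the ingredients are borrowed. The subalgebra $C$ was found in
\cite[Section 8]{ms}, where it is compared with $C^*(G)$ after the main theorem
has been proved. Rotating gradually along a long shift is Berg's technique
(\cite{berg}, \cite[Chapter VI]{dav}). It was used by Pimsner and Voiculescu to
embed the irrational rotation algebra in $A_\theta$ (\cite{pv}), and by Putnam
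to approximate crossed products of Cantor minimal systems (\cite{putnam}). Our
version of it is assembled from the dilations of Halmos and Sch\"affer
(\cite{halmos}, \cite{schaffer}), multiplied together as in the factorization
of unitary Hessenberg matrices due to Ammar, Gragg and Reichel (see
\cite[Section 10]{simon}). The last step is Elliott's intertwining argument in
its one sided form (\cite[Proposition 2.3.5]{rordam}). We prove what we need of
all of these. No result of \cite{ms} is used in the proof.

The paper is arranged as follows. Section \ref{section background} recalls how
a category of paths determines a groupoid. In section \ref{section generators}
we define $G$ and give generators for $C^*(G)$, and in section
\ref{section subalgebra} we construct $C$. Section \ref{section shifts}
contains the estimate for truncated shifts, and is independent of the others.
The main theorem is stated and proved in section \ref{section identifying}.

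\section{Background on groupoids from categories of paths}
\label{section background}

The definitions and facts in this section are from \cite{spiel}. A
\textit{category of paths} $\Lambda$ is a small category with left and right
cancellation in which only the units are invertible. Its range and source maps
are denoted $r$ and $s$. If $\nu \in \mu\Lambda$, then $\mu$ is a
\textit{prefix} of $\nu$, and $\nu$ is an \textit{extension} of $\mu$. We assume
that $\Lambda$ is \textit{finitely aligned}, meaning that each set
$\mu\Lambda \cap \nu\Lambda$ is a finite union of sets of the form
$\eta\Lambda$.

Let $\Lambda^*$ consist of the nonempty sets $x \subseteq \Lambda$ that contain
every prefix of each of their elements, and a common extension of any two of
their elements. The paths in $x$ share a range $r(x)$. The sets
$\{x : \mu \in x\}$ and their complements generate a locally compact Hausdorff
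topology on $\Lambda^*$, in which each $\{x : \mu \in x\}$ is compact. The
\textit{boundary} $\partial\Lambda$ is the closure of the set of maximal
elements of $\Lambda^*$. We put
\[
Z(\mu) = \{x \in \partial\Lambda : \mu \in x\}.
\]
For $x \in Z(s(\mu))$ let $\mu x$ be the set of prefixes of the paths $\mu\nu$,
$\nu \in x$. The map $x \mapsto \mu x$ is a homeomorphism of $Z(s(\mu))$ onto
$Z(\mu)$ that carries $Z(\nu)$ onto $Z(\mu\nu)$.

The \textit{boundary groupoid} of $\Lambda$ consists of the classes
$[\mu,\nu,x]$, where $x \in \partial\Lambda$ and $s(\mu) = s(\nu) = r(x)$,
subject to the identifications $[\mu,\nu,\eta x] = [\mu\eta,\nu\eta,x]$. The
element $[\mu,\nu,x]$ has source $\nu x$ and range $\mu x$, and
$[\mu,\nu,x][\nu,\eta,x] = [\mu,\eta,x]$. This is a Hausdorff \'etale groupoid
with unit space $\partial\Lambda$. A base of compact open bisections is given by
the sets $[\mu,\nu,E] = \{[\mu,\nu,x] : x \in E\}$, with
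$E \subseteq Z(s(\mu))$ compact and open. Characteristic functions of compact
open bisections are partial isometries in the groupoid $C^*$-algebra, and they
multiply as the bisections do.

\section{Generators for the examples}
\label{section generators}

Throughout the paper $k_1$, $k_2$, $\ldots$ are nonnegative integers, and
infinitely many of them are positive.

\begin{Definition}[{\cite[Section 3]{ms}}] \label{def G}
Consider the directed graph with vertices $v_1$, $v_2$, $\ldots$, and with edges
$\alpha_i$, $\beta_i$, $\gamma_i^{(1)}, \ldots, \gamma_i^{(k_i)}$ having source
$v_{i+1}$ and range $v_i$. Let $\Lambda$ be its category of finite paths modulo
the relations $\alpha_i\beta_{i+1} = \beta_i\alpha_{i+1}$. Put $X_i = Z(v_i)$,
and let $G$ be the restriction of the boundary groupoid of $\Lambda$ to
$X = X_1$.
\end{Definition}

We omit subscripts on edges when the range is known, and a path with no
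indicated range has range $v_1$. The relations only permute $\alpha$'s and
$\beta$'s. Therefore a path with given range is, in exactly one way, a sequence
of blocks $\alpha^a\beta^b$ ($a,b \ge 0$) separated by single $\gamma$ edges.
Its prefixes are obtained by stopping at one of the blocks and possibly lowering
the exponents of that block. It follows that $\Lambda$ is cancellative. It also
follows that if two paths have a common extension, then either one extends the
other, or they differ only in the last block, and taking the larger exponents
there gives a least common extension. So $\Lambda$ is a finitely aligned
category of paths.

We need just two properties of the boundary:
\begin{gather}
Z(v_i\alpha) \cap Z(v_i\beta^n) = Z(v_i\alpha\beta^n), \label{eqn meet} \\
X_i = \bigl( Z(\alpha_i) \cup Z(\beta_i) \bigr) \sqcup
\bigsqcup_{j=1}^{k_i} Z(\gamma_i^{(j)}). \label{eqn cover}
\end{gather}
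The first, and the disjointness in the second, come from the description of
common extensions. The righthand side of \eqref{eqn cover} is closed, and it
contains every maximal element with range $v_i$, since such an element contains
an edge. Hence it is all of $X_i$. Note also that $X \ne \varnothing$, by Zorn's
lemma.

\begin{Definition} \label{def generators}
In $C^*(G)$ let
\begin{align*}
q_n &= \chi_{Z(\beta^n)}, \qquad p_n = q_n - q_{n+1} && (n \ge 0), \\
c_{n,j} &= \chi_{[\beta^{n-1}\gamma_n^{(j)},\,\beta^n,\,X_{n+1}]}
 && (n \ge 1,\ 1 \le j \le k_n), \\
w &= \chi_{[\alpha,\beta,X_2]}.
\end{align*}
\end{Definition}

\begin{Proposition} \label{prop relations}
The projections $1 = q_0 \ge q_1 \ge \cdots$ and the partial isometries
$c_{n,j}$ and $w$ generate $C^*(G)$. For $n \ge 1$ they satisfy
\begin{gather}
w^*w = q_1, \qquad w q_n = q_{n-1} w, \qquad c_{n,j}^* c_{n,j} = q_n,
\label{eqn R1} \\
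p_{n-1} = w p_n w^* + \sum_{j=1}^{k_n} c_{n,j} c_{n,j}^*. \label{eqn R2}
\end{gather}
\end{Proposition}

\begin{proof}
The initial projections of $w$ and $c_{n,j}$ are clear. By \eqref{eqn meet},
both $wq_n$ and $q_{n-1}w$ equal
$\chi_{[\alpha\beta^{n-1},\beta^n,X_{n+1}]}$. In particular
$wq_nw^* = \chi_{Z(\alpha\beta^{n-1})}$. Remove $Z(\beta_n)$ from both sides of
\eqref{eqn cover}, with $i = n$, and apply $x \mapsto \beta^{n-1}x$. Using
\eqref{eqn meet} we get
\[
Z(\beta^{n-1}) \setminus Z(\beta^n)
= \bigl( Z(\alpha\beta^{n-1}) \setminus Z(\alpha\beta^n) \bigr) \sqcup
\bigsqcup_{j=1}^{k_n} Z(\beta^{n-1}\gamma_n^{(j)}),
\]
which is \eqref{eqn R2}.

For $\mu \in v_1\Lambda$ of length $n$ put
$S_\mu = \chi_{[\mu,\beta^n,X_{n+1}]}$. If $\lambda$ is an edge with range
$v_{n+1}$, then $S_{\mu\lambda} = S_\mu S_{\beta^n\lambda}$, and
$S_{\beta^n\lambda}$ is one of $wq_{n+1}$, $q_{n+1}$, $c_{n+1,j}$. By induction
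every $S_\mu$ lies in the $C^*$-algebra generated by the listed elements. So
does $C(X)$, because the functions $S_\mu S_\mu^* = \chi_{Z(\mu)}$ separate the
points of $X$. Finally, $G$ is covered by the compact open bisections
$[\mu,\nu,X_{n+1}]$, where $\mu,\nu \in v_1\Lambda$ have the same length $n$,
and these have characteristic functions $S_\mu S_\nu^*$. Thus each element of
$C_c(G)$ is a finite sum of terms $g S_\mu S_\nu^*$ with $g \in C(X)$.
\end{proof}

From now on we write $A = C^*(G)$. All that we will use about $A$ is
Proposition \ref{prop relations}, and that $A \ne 0$. We record some immediate
consequences. By \eqref{eqn R1}, $wp_0 = 0$, and for $n \ge 1$ the element
$wp_n = p_{n-1}w$ is a partial isometry with initial projection $p_n$. The terms
on the right of \eqref{eqn R2} are projections whose sum is a projection, so
they are pairwise orthogonal. Hence
\begin{equation} \label{eqn wc}
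w^* c_{n,j} = w^* p_{n-1} c_{n,j} = (wp_n)^* c_{n,j} = 0.
\end{equation}

\section{An AF subalgebra of $C^*(G)$}
\label{section subalgebra}

The next definition describes the subalgebras of \cite[Section 8]{ms} in terms
of our generators.

\begin{Definition} \label{def C}
Let $\CE_0 = \{p_0\}$ and $\CF_0 = \{q_1\}$. For $n \ge 1$ let
\begin{align*}
\CE_n &= \{ e w p_n,\ e c_{n,j} p_n,\ f p_n :
 e \in \CE_{n-1},\ f \in \CF_{n-1},\ 1 \le j \le k_n \}, \\
\CF_n &= \{ e c_{n,j} q_{n+1},\ f q_{n+1} :
 e \in \CE_{n-1},\ f \in \CF_{n-1},\ 1 \le j \le k_n \},
\end{align*}
regarded as indexed families. Let $C_n$ be the span of the elements $e e'^*$
($e,e' \in \CE_n$) and $f f'^*$ ($f,f' \in \CF_n$), and let
$C = \overline{\bigcup_n C_n}$.
\end{Definition}

\begin{Lemma} \label{lem C}
\leavevmode
\begin{enumerate}[(i)]
\item \label{lem C i} The members of $\CE_n$ and of $\CF_n$ are nonzero partial
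isometries with initial projections $p_n$ and $q_{n+1}$, respectively. Their
final projections together sum to $1$. Thus
$C_n \cong M_{|\CE_n|} \oplus M_{|\CF_n|}$, with the spanning elements as matrix
units.
\item \label{lem C ii} For $n \ge 1$, $C_{n-1} \subseteq C_n$, with multiplicity
matrix $\begin{psmallmatrix} k_n + 1 & 1 \\ k_n & 1 \end{psmallmatrix}$.
\item \label{lem C iii} $p_n \in \CE_n$ and $q_{n+1} \in \CF_n$. For $n \ge 1$,
$C_n$ contains $wp_n$ and all $c_{n,j}$. In particular $A$ is generated by $C$
and $w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $q_n = p_n + q_{n+1}$, equation \eqref{eqn R2} says that
$p_{n-1} = \sum_y yy^*$, where $y$ runs through the $k_n + 1$ partial isometries
$wp_n$, $c_{n,j}p_n$ with initial projection $p_n$ and the $k_n$ partial
isometries $c_{n,j}q_{n+1}$ with initial projection $q_{n+1}$. The assertion
about initial projections follows by induction. Moreover, for
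$e,e' \in \CE_{n-1}$ and $f,f' \in \CF_{n-1}$,
\[
e e'^* = \sum_y (ey)(e'y)^*, \qquad
f f'^* = (fp_n)(f'p_n)^* + (fq_{n+1})(f'q_{n+1})^*.
\]
These formulas show inductively that the final projections sum to $1$, and they
give the inclusion and multiplicities in \eqref{lem C ii}.

If $q_n = 0$, then $p_n = q_{n+1} = 0$, so that all members of $\CE_n$ and
$\CF_n$ vanish and $1 = 0$. If $p_n = 0$, then \eqref{eqn R2} gives $p_m = 0$
for $m \ge n$, and then $q_m = 0$ for any $m > n$ with $k_m > 0$. So neither is
possible. This finishes \eqref{lem C i} and \eqref{lem C ii}.

By induction $q_{n+1} = q_n q_{n+1} \in \CF_n$ and $p_n = q_n p_n \in \CE_n$.
Hence $C_n$ contains $e = ep_n^*$ for $e \in \CE_n$ and $f = fq_{n+1}^*$ for
$f \in \CF_n$. Taking $e = p_{n-1}$ in Definition \ref{def C}, we see that it
contains $wp_n$, $c_{n,j}p_n$ and $c_{n,j}q_{n+1}$, and therefore $c_{n,j}$.
\end{proof}

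\section{Approximation by truncated shifts}
\label{section shifts}

In this section $B$ is any unital $C^*$-algebra and $L \ge 2$. We index the rows
and columns of $M_{L+1}(B)$ by $0,\ldots,L$, and write $\xi_0,\ldots,\xi_L$ for
the columns of the identity matrix. The \textit{truncated shift} $J$ is given by
$J\xi_i = \xi_{i+1}$ for $i < L$ and $J\xi_L = 0$. For a contraction $T \in B$
put $\Delta(T) = (1 - T^*T)^{1/2}$, and
\[
V(T) = \begin{pmatrix}
T & & & & \\
\Delta(T) & 0 & & & \\
 & 1 & 0 & & \\
 & & \ddots & \ddots & \\
 & & & 1 & 0
\end{pmatrix} \in M_{L+1}(B).
\]
This is a truncation of Sch\"affer's matrix for the isometric dilation of $T$.
Note that $V(0) = J$.

\begin{Theorem} \label{thm shift}
For each contraction $T \in B$ there is a unitary $U \in M_{L+1}(B)$ such that
$U\xi_L = \xi_L$ and $\| U^* V(T) U - J \| \le 6 L^{-1/5}$.
\end{Theorem}

The proof needs some notation and a lemma. For $0 \le x \le 1$ and
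$1 \le i \le L$, let $R_i(x)$ agree with the identity matrix except in rows and
columns $i-1$, $i$, where it has the block
\[
\begin{pmatrix} \Delta(xT^*) & xT \\ -xT^* & \Delta(xT) \end{pmatrix}.
\]
This is Halmos's dilation of $xT$, and is unitary because
$T\Delta(xT) = \Delta(xT^*)T$. By inspection,
\begin{equation} \label{eqn rotations}
R_i(0) = 1, \qquad V(xT) = R_1(x) J, \qquad
J R_i(x) = R_{i+1}(x) J \quad (i < L).
\end{equation}
Put $H(x_1,\ldots,x_L) = R_1(x_1) R_2(x_2) \cdots R_L(x_L)$. The point of the
lemma is that its bound does not depend on $L$.

\begin{Lemma} \label{lem lipschitz}
Let $0 < \rho < 1$. If $x_i, y_i \in [0,\rho]$ and $|x_i - y_i| \le \delta$ for
all $i$, then
\[
\| H(x_1,\ldots,x_L) - H(y_1,\ldots,y_L) \| \le \frac{4\delta}{(1-\rho)^2}.
\]
\end{Lemma}

\begin{proof}
Write $R_i = R_i(x_i)$ and $H = R_1 \cdots R_L$, and set $x_0 = x_{L+1} = 0$.
From $R_j \xi_j = \xi_{j-1} x_j T + \xi_j \Delta(x_jT)$ we get, by induction,
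\[
R_1 \cdots R_j \xi_j
= \sum_{i=0}^j \xi_i \, x_{i+1} \cdots x_j \, \Delta(x_iT) T^{j-i}.
\]
For $j < L$ we have
$R_{j+1}\xi_j = \xi_j \Delta(x_{j+1}T^*) - \xi_{j+1} x_{j+1} T^*$, and the
factors after $R_{j+1}$ fix $\xi_j$. Therefore the entries of $H$ are
\[
H_{ij} = \begin{cases}
x_{i+1} \cdots x_j \, \Delta(x_iT) \, T^{j-i} \, \Delta(x_{j+1}T^*),
 &\text{if } i \le j, \\
-x_i T^*, &\text{if } i = j+1, \\
0, &\text{if } i > j+1.
\end{cases}
\]
For $0 \le \lambda \le 1$ the derivative of $x \mapsto (1 - \lambda x^2)^{1/2}$
is bounded on $[0,\rho]$ by $(1-\rho^2)^{-1/2} \le (1-\rho)^{-1}$. By the
functional calculus, $\Delta(xT)$ and $\Delta(xT^*)$ are Lipschitz functions of
$x \in [0,\rho]$ with constant $(1-\rho)^{-1}$. So when the $x_i$ are replaced
by the $y_i$, an entry with $j - i = d \ge 0$ changes by at most
$\delta \bigl( d\rho^{d-1} + 2\rho^d(1-\rho)^{-1} \bigr)$, and an entry with
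$i = j+1$ changes by at most $\delta$. The norm of a matrix supported on one
diagonal is the largest norm of an entry. Adding over the diagonals gives the
bound
\[
\delta + \delta \sum_{d=0}^\infty
\Bigl( d\rho^{d-1} + \frac{2\rho^d}{1-\rho} \Bigr)
= \delta + \frac{3\delta}{(1-\rho)^2}
\le \frac{4\delta}{(1-\rho)^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm shift}]
Let $\rho = 1 - L^{-2/5}$, and $\rho_i = \rho(1 - i/L)$ for $0 \le i \le L$. Put
\[
U = H(\rho_1,\ldots,\rho_L) = R_1(\rho_1) \cdots R_{L-1}(\rho_{L-1}).
\]
Then $U\xi_L = \xi_L$. By \eqref{eqn rotations},
\[
V(\rho T) U
= R_1(\rho_0) J R_1(\rho_1) \cdots R_{L-1}(\rho_{L-1})
= H(\rho_0,\ldots,\rho_{L-1}) J.
\]
Lemma \ref{lem lipschitz}, with $\delta = 1/L$, now gives
\[
\| V(\rho T) U - U J \| \le \frac{4}{L(1-\rho)^2} = 4L^{-1/5}.
\]
The matrix $V(T) - V(\rho T)$ has at most two nonzero entries, both in the same
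column. They are $(1-\rho)T$ and $\Delta(T) - \Delta(\rho T)$, and the latter
has norm at most $(1-\rho^2)^{1/2}$ by the functional calculus. Hence
\[
\| V(T) - V(\rho T) \|^2 \le (1-\rho)^2 + 1 - \rho^2 = 2L^{-2/5}.
\]
Thus $\|V(T)U - UJ\| \le (4 + \sqrt{2}) L^{-1/5} \le 6L^{-1/5}$.
\end{proof}

\section{Identifying $C^*(G)$ with its subalgebra}
\label{section identifying}

For an integer $g \ge 0$ write
$Q(g) = \begin{psmallmatrix} g & 1 \\ 1 & 0 \end{psmallmatrix}$.

\begin{Definition}[{\cite{effshen}, \cite[Section VI.3]{dav}}]
\label{def effros shen}
Let $\theta \in (0,1)$ be irrational, with simple continued fraction expansion
$[0,g_1,g_2,\ldots]$. The \textit{Effros Shen algebra} $A_\theta$ is the limit
of the sequence of finite dimensional $C^*$-algebras that begins with
$\IC \oplus 0$, and whose unital connecting maps have multiplicity matrices
$Q(g_1)$, $Q(g_2)$, $\ldots$.
\end{Definition}

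\begin{Theorem} \label{main theorem}
Let $(k_i)_{i \ge 1}$ be a sequence of nonnegative integers with infinitely many
positive terms, let $G$ be the groupoid of Definition \ref{def G}, and let
$\theta = [0,1,k_1,1,k_2,1,\ldots]$. Then $C^*(G) \cong A_\theta$.
\end{Theorem}

\begin{Remark} \label{rmk theta}
Zeros are removed from a continued fraction by the rule
$[\ldots,a,0,b,\ldots] = [\ldots,a+b,\ldots]$, which expresses the identity
\begin{equation} \label{eqn collapse}
Q(a)Q(0)Q(b) = Q(a+b).
\end{equation}
So if $i_1 < i_2 < \cdots$ are the indices with $k_i > 0$, the simple expansion
of $\theta$ is
\[
[0,\ i_1,\ k_{i_1},\ i_2 - i_1,\ k_{i_2},\ i_3 - i_2,\ \ldots].
\]
In particular every irrational number in $(0,1)$ occurs. In
\cite[Theorem 7.2]{ms} the sequence $(k_i)$ is built from the continued fraction
of an auxiliary irrational number. Those sequences have infinitely many positive
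terms, so Theorem \ref{main theorem} contains that result in full.
\end{Remark}

We will show that $C \cong A_\theta$, and then that $C \cong A$.

\begin{Lemma} \label{lem C is effros shen}
$C \cong A_\theta$.
\end{Lemma}

\begin{proof}
Consider the unital inductive sequence that begins with $\IC \oplus 0$ and has
multiplicity matrices $Q(1)$, $Q(k_1)$, $Q(1)$, $Q(k_2)$, $\ldots$. Its first
step leads to $\IC \oplus \IC \cong C_0$, and $Q(1)Q(k_n)$ is the matrix in
Lemma \ref{lem C}\eqref{lem C ii}. Thus one subsequence has the Bratteli diagram
of $(C_n)$. By \eqref{eqn collapse} and Remark \ref{rmk theta}, another has the
Bratteli diagram of Definition \ref{def effros shen}. Subsequences have the same
limit, and the limit is determined by the diagram (\cite{brat}).
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma} \label{lem moving w}
Let $n \ge 0$ and $\epsilon > 0$. There is a unitary $u \in A$ that commutes
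with $C_n$ and satisfies $\dist(u^*wu, C) < \epsilon$.
\end{Lemma}

\begin{proof}
Put $w_n = wq_{n+1} = q_n w \in q_nAq_n$. By Lemma
\ref{lem C}\eqref{lem C iii},
\[
w - w_n = w(p_1 + \cdots + p_n) \in C_n.
\]
Choose $N$ with $k_N > 0$, so large that $L = N - n$ satisfies $L \ge 2$ and
$6L^{-1/5} < \epsilon$. Let $B = q_NAq_N$ and $T = wq_{N+1} = q_Nw \in B$. Then
$T^*T = q_{N+1}$, so in $B$ we have $\Delta(T) = p_N$. We will exhibit $V(T)$ as
a direct summand of $w_n$. Let
\[
t_0 = q_N, \qquad t_1 = wp_N + c_{N,1} q_{N+1}, \qquad
t_i = w^{i-1} t_1 \quad (2 \le i \le L).
\]
By \eqref{eqn R2} the two terms of $t_1$ have orthogonal final projections under
$p_{N-1}$. Since $wp_m = p_{m-1}w$ lies in $C$ and has initial projection $p_m$
for $m \ge 1$, induction gives
\[
t_i \in C, \qquad t_i^* t_i = q_N, \qquad t_i = p_{N-i} t_i
\qquad (1 \le i \le L).
\]
The projections $q_N, p_{N-1}, \ldots, p_n$ are pairwise orthogonal, with sum
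$q_n$. Therefore
\[
\phi(Y) = \sum_{i,j=0}^L t_i Y_{ij} t_j^*
\]
defines a $*$-homomorphism $\phi : M_{L+1}(B) \to q_nAq_n$. Both $P = \phi(1)$
and $\phi(J)$ belong to $C$, and $q_N \le P$. We have
\[
w_n t_0 = t_0 T + t_1 p_N, \qquad
w_n t_i = t_{i+1} \quad (1 \le i < L), \qquad
w_n t_L = 0,
\]
that is, $w_nP = \phi(V(T))$. Using \eqref{eqn wc} we also have
\[
w_n^* t_0 = t_0 T^*, \qquad w_n^* t_1 = t_0 p_N, \qquad
w_n^* t_i = t_{i-1} \quad (2 \le i \le L).
\]
Hence $P$ commutes with $w_n$, and $w_n = \phi(V(T)) + w'$, where
$w' = w_n(1-P)$ lies in $(q_n - P)A(q_n - P)$. Since $q_N \le P$,
\[
w' = w(p_{n+1} + \cdots + p_{N-1})(1 - P) \in C.
\]

Now take $U$ from Theorem \ref{thm shift}, and let $u_0 = \phi(U) + q_n - P$.
This is a unitary in $q_nAq_n$, and
\begin{equation} \label{eqn close}
\| u_0^* w_n u_0 - (\phi(J) + w') \|
= \| \phi(U^*V(T)U - J) \| < \epsilon.
\end{equation}
It remains to extend $u_0$ to a unitary commuting with $C_n$. We have
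$Pp_n = t_Lt_L^*$, and $\phi(U)t_L = t_L$ because $U\xi_L = \xi_L$. Thus
$u_0p_n = p_n$, so that $u_0 = p_n + u_1$ for a unitary $u_1$ in
$q_{n+1}Aq_{n+1}$. Let
\[
u = \sum_{e \in \CE_n} ee^* + \sum_{f \in \CF_n} f u_1 f^*.
\]
By Lemma \ref{lem C}\eqref{lem C i}, $u$ is a unitary commuting with the matrix
units of $C_n$. Since $p_n \in \CE_n$ and $q_{n+1} \in \CF_n$, we have
$q_nu = uq_n = u_0$. Therefore
\[
u^*wu = (w - w_n) + u_0^* w_n u_0,
\]
and by \eqref{eqn close} this is within $\epsilon$ of
$(w - w_n) + \phi(J) + w' \in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
We first observe that Lemma \ref{lem moving w} remains true with any finite
subset of $A$ in place of $w$. Indeed, by Lemma \ref{lem C}\eqref{lem C iii} we
may assume that the subset consists of noncommutative polynomials in $w$ and
$w^*$ with coefficients in some $C_{n'}$, $n' \ge n$. Conjugating by a unitary
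$u$ that commutes with $C_{n'}$ merely substitutes $u^*wu$ for $w$ in these
polynomials. If $u^*wu$ is close enough to an element $y \in C$, the results are
within $\epsilon$ of the same polynomials in $y$, which lie in $C$.

Let $(a_i)$ be a dense sequence in $A$, and put $z_0 = 1$ and $n_1 = 1$. Suppose
that a unitary $z_{m-1}$ and an integer $n_m$ have been chosen. Apply the
observation to $C_{n_m}$ and the elements $z_{m-1}^* a_i z_{m-1}$, $i \le m$. We
get a unitary $u_m$ commuting with $C_{n_m}$, and then an integer
$n_{m+1} > n_m$, such that $z_m = z_{m-1}u_m$ satisfies
\begin{equation} \label{eqn intertwining}
\dist(z_m^* a_i z_m, C_{n_{m+1}}) < 1/m \qquad (i \le m).
\end{equation}
If $y \in C_{n_{m+1}}$ then $z_\ell y z_\ell^* = z_m y z_m^*$ for all
$\ell \ge m$. Hence $\psi(y) = \lim_\ell z_\ell y z_\ell^*$ defines an isometric
$*$-homomorphism $\psi : C \to A$, and
$\psi(C_{n_{m+1}}) = z_m C_{n_{m+1}} z_m^*$. By \eqref{eqn intertwining},
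$\dist(a_i,\psi(C)) < 1/m$ for all $m \ge i$. Thus $\psi$ is onto, and
$C^*(G) \cong C \cong A_\theta$ by Lemma \ref{lem C is effros shen}.
\end{proof}

\begin{Remark}
The proof shows that the inclusion of $C$ in $C^*(G)$ is approximately unitarily
equivalent to an isomorphism. This explains why the inclusion induces an
isomorphism of Elliott invariants although it is proper, as was found in
\cite[Section 8]{ms}. The proof also applies without change to every nonzero
$C^*$-algebra generated by elements as in Proposition \ref{prop relations}, and
in particular to the reduced $C^*$-algebra of $G$.
\end{Remark}

\begin{Remark}
The properties of $C^*(G)$ that are verified in \cite{ms} in order to apply
classification now follow from those of $A_\theta$. Thus $C^*(G)$ is simple, has
nuclear dimension zero, satisfies the UCT, and has the ordered $K$-theory and
the unique tracial state of $A_\theta$. Tracial states restrict to invariant
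probability measures on $X$, and each such measure extends to a tracial state
through the conditional expectation onto $C(X)$. So $X$ carries exactly one
invariant probability measure.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{abs} K. Aguilar, S. Brooker and J. Spielberg, \textit{Spectral triples
on a non-standard presentation of Effros-Shen AF algebras}, arXiv:2510.18146.

\bibitem{berg} I.D. Berg, \textit{On approximation of normal operators by
weighted shifts}, Michigan Math. J. 21 (1974), 377-383.

\bibitem{brat} O. Bratteli, \textit{Inductive limits of finite dimensional
$C^*$-algebras}, Trans. Amer. Math. Soc. 171 (1972), 195-234.

\bibitem{dav} K.R. Davidson, \textit{$C^*$-Algebras by Example}, Fields
Institute Monographs 6, American Mathematical Society, Providence, RI, 1996.

\bibitem{effshen} E.G. Effros and C.L. Shen, \textit{Approximately finite
$C^*$-algebras and continued fractions}, Indiana Univ. Math. J. 29 (1980),
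191-204.

\bibitem{evanssims} D.G. Evans and A. Sims, \textit{When is the Cuntz-Krieger
algebra of a higher-rank graph approximately finite-dimensional?}, J. Funct.
Anal. 263 (2012), 183-215.

\bibitem{halmos} P.R. Halmos, \textit{Normal dilations and extensions of
operators}, Summa Brasil. Math. 2 (1950), 125-134.

\bibitem{kpr} A. Kumjian, D. Pask and I. Raeburn, \textit{Cuntz-Krieger algebras
of directed graphs}, Pacific J. Math. 184 (1998), 161-174.

\bibitem{ms} I. Mitscher and J. Spielberg, \textit{AF $C^*$-algebras from non AF
groupoids}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{pv} M. Pimsner and D. Voiculescu, \textit{Imbedding the irrational
rotation $C^*$-algebra into an AF-algebra}, J. Operator Theory 4 (1980),
201-210.

\bibitem{putnam} I.F. Putnam, \textit{On the topological stable rank of certain
transformation group $C^*$-algebras}, Ergodic Theory Dynam. Systems 10 (1990),
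197-207.

\bibitem{ren} J. Renault, \textit{A Groupoid Approach to $C^*$-Algebras},
Lecture Notes in Mathematics 793, Springer, Berlin, 1980.

\bibitem{rordam} M. R\o rdam, \textit{Classification of nuclear, simple
$C^*$-algebras}, in Encyclopaedia of Mathematical Sciences 126, Springer,
Berlin, 2002.

\bibitem{schaffer} J.J. Sch\"affer, \textit{On unitary dilations of
contractions}, Proc. Amer. Math. Soc. 6 (1955), 322.

\bibitem{simon} B. Simon, \textit{CMV matrices: five years after}, J. Comput.
Appl. Math. 208 (2007), 120-154.

\bibitem{spiel} J. Spielberg, \textit{Groupoids and $C^*$-algebras for
categories of paths}, Trans. Amer. Math. Soc. 366 (2014), 5771-5819.

\bibitem{tww} A. Tikuisis, S. White and W. Winter, \textit{Quasidiagonality of
nuclear $C^*$-algebras}, Ann. of Math. (2) 185 (2017), 229-284.

\end{thebibliography}

\end{document}
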